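\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hig}{Hig}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\BH}{\mathcal{BH}}
\newcommand{\DHe}{\mathcal{DH}^{\rm e}_m}
\newcommand{\lr}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
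\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Periodic derived Hall algebras beyond hereditary categories]{Periodic derived Hall algebras\\ beyond hereditary categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Zhang described Bridgeland's Hall algebra of $m$-periodic complexes over a hereditary abelian category by a formula which counts five-term exact sequences. We extend this description to non-hereditary categories. Weighted by an additive character of the traces of their Yoneda classes, five-term exact sequences define an associative algebra for abelian categories with three-dimensional Serre duality. If $\A$ has enough projectives and global dimension at most two, then for every period a Fourier transform identifies Bridgeland's Hall algebra of $\A$ with the algebra of periodic Higgs objects of $\A$. In arbitrary global dimension we obtain an explicit embedding, which expresses every Hall number of periodic complexes of projectives as an exponential sum.
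\end{abstract}

\maketitle

\section{Introduction}
Ringel \cite{R90} and Green \cite{Gr} realized the positive part of a quantum group inside the Hall algebra of a hereditary algebra. The search for a similar realization of the whole quantum group led to Hall algebras of complexes. To\"en \cite{To} and Xiao--Xu \cite{XX} defined derived Hall algebras under a finiteness condition which excludes periodic categories, and Xu--Chen \cite{XC} treated odd periods. Bridgeland \cite{Br} obtained the quantum group from the Hall algebra of $2$-periodic complexes of projectives by inverting the contractible complexes. His construction makes sense for every period and every finite dimensional algebra (see \cite{CD,Go}).

For a hereditary abelian category $\A$, Zhang \cite{Z} made Bridgeland's algebra explicit for every period $m$. He defined a product on $m$-tuples of objects of $\A$, extended by $K$-elements, whose structure constants count five-term exact sequences. He proved that it is associative \cite[Theorem 3.3]{Z} and that it gives Bridgeland's algebra when $\A$ has enough projectives \cite[Theorem 5.2]{Z}. The cases $m=1,2$ go back to \cite{LW} and \cite{Z0}. Related formulas have been obtained for root categories \cite{CLR} and for graded quivers \cite{Liu}.

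Since then, Gorsky--Haiden \cite{GH} have defined Hall algebras of odd Calabi--Yau dg categories, and Chen--Ding--Xu \cite{CDX} have attached an extended Hall algebra to every idempotent complete Hom-finite triangulated category and compared it with semi-derived Hall algebras. This settles the question of existence. In these constructions the basis is indexed by the objects of the triangulated category, and the structure constants count morphisms with a prescribed cone. Zhang's theorem evaluates both in terms of an abelian category. To our knowledge, no such evaluation is known beyond hereditary situations; in global dimension two, Geng--Peng \cite{GP} showed that the Ringel--Hall algebra embeds in Bridgeland's algebra. There are two obstacles. A periodic complex is no longer determined by its homology, and Green's formula, on which Zhang's proof rests, characterizes hereditary algebras (see \cite[Section 2]{XX2}).

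In this paper, we overcome both obstacles by inserting a root of unity into Zhang's formula. Let $\B$ be an abelian category with a Serre duality $\Hom^n(U,V)\cong\Hom^{3-n}(\sigma V,U)^*$, where $\sigma$ is an automorphism of $\B$ (Definition \ref{def:serre}). An exact sequence
\[
E:\quad 0\longrightarrow I\longrightarrow B\longrightarrow M\longrightarrow A\longrightarrow \sigma I\longrightarrow 0
\]
has a class in $\Hom^3(\sigma I,I)$, and hence a trace $t(E)\in\mathbb F_q$. We count $E$ with the weight $\psi(t(E))$, where $\psi$ is an additive character, and prove the following.
\begin{enumerate}
\item The weighted counts define an associative algebra (Theorem \ref{thm:assoc}). This applies to coherent sheaves on any smooth projective threefold and to modules over any Jacobian algebra. It also applies to the $m$-periodic Higgs objects of any Ext-finite abelian category $\A$ of global dimension at most two, and gives an algebra $\DHe(\A)$. For hereditary $\A$ this is Zhang's algebra, after the usual twist.
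\item If such an $\A$ has enough projectives, then $\DHe(\A)$ is isomorphic to Bridgeland's Hall algebra for every $m\ge1$ (Theorem \ref{thm:iso}). The isomorphism is a Fourier transform along $\Ext^2$.
\item With no assumption on the global dimension of $\A$, Bridgeland's Hall algebra embeds explicitly in $\DHe(\md\A)$, where $\md\A$ is the category of finitely presented functors (Theorem \ref{thm:emb}). In particular, all Hall numbers of periodic complexes of projectives over any finite dimensional algebra are exponential sums over five-term exact sequences (Corollary \ref{cor:numbers}).
\end{enumerate}
In (3) we determine the image, but the map need not be onto. Remark \ref{rem:sharp} explains why the Fourier transform of (2) cannot be used in $\A$ itself in higher global dimension.

Several ingredients are borrowed. The classification of objects by their homology and a class in $\Ext^2$ is due to Bousfield, Wolbert and Bentmann--Meyer (see \cite{BM}). The frames of Section 3 are modelled on the proof of Green's formula \cite{Gr}, and we fill them by Grothendieck's blended extensions \cite{SGA}. The dg category of Section 4 is a twisted form of Segal's cyclic completion \cite{Se}. Trading relations for a potential is the idea of dimensional reduction in Donaldson--Thomas theory \cite{BBS}, where additive characters of potentials were used by Mozgovoy \cite{Mo}.

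Section 2 contains preliminaries. In Section 3 we define the algebra of $\B$ and prove associativity, and in Section 4 we apply this to Higgs objects. Section 5 gives a version without $K$-elements, which covers odd periods. The comparison with Bridgeland's Hall algebras is made in Section 6.

We fix a positive integer $m$, a finite field $k=\mathbb F_q$ and a nontrivial character $\psi:k\to\mathbb C^\times$, and put $v=\sqrt q$. Categories and functors are $k$-linear, and the categories whose Hall algebras we form are essentially small. We write $\Iso(\mathcal C)$ for the set of isomorphism classes of $\mathcal C$, $K(\mathcal C)$ for its Grothendieck group, and $a_X=|\Aut X|$. An object and its class in a Grothendieck group are denoted by the same letter. The $k$-dual of a space $V$ is $V^*$, and $\Av$ denotes the average over a finite set. The category of $\mathbb Z/m\mathbb Z$-graded objects $X=(X_i)$ of $\mathcal C$ is denoted by $\mathcal C^m$. It has the automorphism $\sigma$ given by $(\sigma X)_i=X_{i-1}$. Powers of $\sigma$ are often omitted from composites of morphisms.

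\section{Preliminaries}
In this section, we recall Bridgeland's Hall algebras and describe the abelian categories to which our formula applies.

\subsection{Bridgeland's Hall algebras}
Let $\PP$ be a Hom-finite idempotent complete additive category. The split Grothendieck group $K(\PP^m)$ carries the $\sigma$-invariant form $\lr{X,Y}=\dim\Hom_{\PP^m}(X,Y)$. An \emph{$m$-periodic complex} is an object $X\in\PP^m$ with a morphism $d:X\to\sigma X$ such that $d^2=0$. With the degreewise split sequences, these complexes form an exact category $C_m(\PP)$.

A \emph{cocycle} from $X$ to $Y$ is a morphism $f:X\to\sigma Y$ in $\PP^m$ with $df+fd=0$. It defines an extension $Z_f=(X\oplus Y,d_X+d_Y+f)$ of $X$ by $Y$, and $\Ext^1(X,Y)$ is the space of cocycles modulo the coboundaries $d\theta-\theta d$. Hence the Hall product of $C_m(\PP)$ is
\begin{equation}\label{eq:hall}
[X]\diamond[Y]=\sum_{[Z]}\frac{|\Ext^1(X,Y)_Z|}{|\Hom(X,Y)|}[Z]=q^{-\lr{X,Y}}\sum_f[Z_f],
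\end{equation}
where $\Ext^1(X,Y)_Z$ consists of the extensions with middle term $Z$.

For $P\in\PP^m$, let $K_P$ be the complex $P\oplus\sigma P$ whose differential maps $\sigma P$ identically onto the first summand of $\sigma K_P$. These are exactly the contractible complexes. They are projective and injective, and
\begin{equation}\label{eq:homK}
\dim\Hom(X,K_P)=\lr{X,P},\qquad \dim\Hom(K_P,X)=\lr{\sigma P,X}.
\end{equation}
Thus the $[K_P]$ are not zero divisors, and they commute with each $[X]$ up to a power of $q$. \emph{Bridgeland's Hall algebra} $\BH_m(\PP)$ is the localization of the Hall algebra at these elements (see \cite{Br,CD,Go}).

For $\gamma=P-Q\in K(\PP^m)$, define $[X]_\gamma$ by $[X]_\gamma\diamond[K_Q]=q^{-\lr{X+(1+\sigma)\gamma,Q}}[X\oplus K_P]$. It depends only on $X$ and $\gamma$, and $[X]_{\gamma+P}=[X\oplus K_P]_\gamma$. By the Krull--Schmidt theorem, the $[X]_\gamma$ with $X$ having no nonzero contractible summand form a basis. By \eqref{eq:hall} and \eqref{eq:homK},
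\begin{equation}\label{eq:loc}
[X]_\gamma\diamond[Y]_\eta=q^{-\lr{X+\gamma,\eta}-\lr{\sigma\gamma,Y+\eta}-\lr{X,Y}}\sum_f[Z_f]_{\gamma+\eta}.
\end{equation}
The algebra is graded by $\deg[X]_\gamma=X+(1+\sigma)\gamma$. In \cite{Br,CD,Z} the product of homogeneous elements $x,y$ is multiplied by $v^{\lr{\deg x,\deg y}}$. We call this \emph{Bridgeland's twist}. Our homomorphisms preserve degrees, so the results hold with or without it.

\subsection{Serre triples}
Let $\D$ be a pretriangulated dg category, and put $\Hom^n(U,V)=H^n\D(U,V)$. An abelian category $\B$, embedded as a full extension-closed subcategory of $H^0\D$, is \emph{admissible} if $\Hom^n$ vanishes on $\B$ for $n<0$ and the short exact sequences of $\B$ are exactly the sequences $V\to W\to U$ in $\B$ which extend to triangles. Hearts of $t$-structures are admissible. We identify $\Ext^1_\B(U,V)$ with $\Hom^1(U,V)$, so that a closed morphism $x$ of degree one represents the twisted complex $(U\oplus V,x)$.

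\begin{definition}\label{def:serre}
A \emph{Serre triple} $(\B,\sigma,t)$ consists of an admissible category $\B$ whose spaces $\Hom^n$ are finite dimensional, an automorphism $\sigma$ of $\B$, and linear forms $t_U:\Hom^3(\sigma U,U)\to k$ such that, for all $U,V\in\B$:
\begin{enumerate}
\item[(S1)] the pairing $\Hom^n(U,V)\times\Hom^{3-n}(\sigma V,U)\to k$, $(x,y)\mapsto t_V(xy)$, is perfect for every $n$;
\item[(S2)] $t_V(xy)=t_U(y\,\sigma x)$ for $n=0,1$.
\end{enumerate}
\end{definition}
By (S1), $\Hom^n$ vanishes on $\B$ for $n>3$, and the Euler form $\chi(U,V)=\sum_n(-1)^n\dim\Hom^n(U,V)$ on $K(\B)$ satisfies
\begin{equation}\label{eq:chi}
\chi(\sigma y,x)=-\chi(x,y).
\end{equation}

\begin{example}\label{ex:serre}
(1) Coherent sheaves on a smooth projective threefold over $k$ form a Serre triple, with $\sigma=-\otimes\omega^{-1}$ and the usual trace. (We pass to an equivalent category to make $\sigma$ an automorphism.) Condition (S2) is the graded symmetry of the trace, since $n(3-n)$ is even.

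(2) The finite dimensional modules over the Jacobian algebra of a finite quiver with potential form the heart of a $t$-structure on a $3$-Calabi--Yau category, defined by the Ginzburg dg algebra \cite{Ke1,Ke2}. They form a Serre triple with $\sigma=\mathrm{id}$.
\end{example}

Let $0\to S\to X'\to W\to0$ and $0\to W\to X''\to R\to0$ be exact in $\B$, with classes $\xi'$ and $\xi''$. A \emph{blended extension} of them is a factorization $X'\to X\to X''$ of the composite $X'\to W\to X''$ such that $0\to X'\to X\to R\to0$ and $0\to S\to X\to X''\to0$ are exact.

\begin{lemma}[{\cite[9.3.8]{SGA}}]\label{lem:blend}
A blended extension exists if and only if $\xi'\xi''=0$. In this case each one has automorphism group $\Hom(R,S)$, and Baer sum makes their isomorphism classes a torsor under $\Ext^1(R,S)$.
\end{lemma}
The product may be taken in $\Hom^2(R,S)$, because the sequence $\Hom^1(R,X')\to\Hom^1(R,W)\to\Hom^2(R,S)$ is exact. A class $\zeta\in\Ext^1(R,S)$ with middle term $Z$ acts by $X\mapsto(X\times_RZ)/S$. So, for $S\subseteq V\subseteq X'$, it adds the image of $\zeta$ in $\Ext^1(X/V,V)$ to the class of $0\to V\to X\to X/V\to0$.

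\section{Extended Hall algebras of Serre triples}
In this section, $(\B,\sigma,t)$ is a Serre triple. We fix an abelian group $\Gamma$ with an automorphism $\sigma$ and an integral bilinear form $\chi$ satisfying \eqref{eq:chi}, and a homomorphism $K(\B)\to\Gamma$ compatible with both. One may take $\Gamma=K(\B)$.

A \emph{cycle} is a sequence
\[
E:\quad B\xrightarrow{\ i\ }M\xrightarrow{\ p\ }A\xrightarrow{\ g\ }\sigma B
\]
in $\B$ whose continuation by powers of $\sigma$ is a long exact sequence. Let $\E(A,B;M)$ be the finite set of such triples $(i,p,g)$. Put $I=I(E)=\ker i$, $L=\im i$ and $N=\im p$. Then $E$ breaks up into the short exact sequences
\begin{equation}\label{eq:three}
I\rightarrowtail B\twoheadrightarrow L,\qquad L\rightarrowtail M\twoheadrightarrow N,\qquad N\rightarrowtail A\twoheadrightarrow\sigma I.
\end{equation}
If $\xi_B,\xi_M,\xi_A$ are their classes, the \emph{trace} of $E$ is $t(E)=t_I(\xi_B\xi_M\xi_A)$. By (S2), isomorphic cycles have the same trace.

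\begin{definition}\label{def:main}
The \emph{extended Hall algebra} $\mathcal H^{\rm e}(\B,\sigma,t)$ has the $\mathbb C$-basis $u_{A,\alpha}$, where $[A]\in\Iso(\B)$ and $\alpha\in\Gamma$, and the product
\begin{equation}\label{eq:main}
u_{A,\alpha}*u_{B,\beta}=q^{\chi(B+\beta,\alpha)}\sum_{[M]}\ \sum_{E\in\E(A,B;M)}q^{\chi(B+\alpha+\beta,I(E))}\,\frac{\psi(t(E))}{a_M}\,u_{M,\alpha+\beta+I(E)}.
\end{equation}
\end{definition}
The sum is finite, because there are finitely many $g$ and finitely many extensions of $N$ by $L$. The product is graded by $\deg u_{A,\alpha}=A+(1+\sigma)\alpha$. The $u_{0,\alpha}$ play the role of the $K$-elements.

\begin{theorem}\label{thm:assoc}
The algebra $\mathcal H^{\rm e}(\B,\sigma,t)$ is associative, with unit $u_{0,0}$.
\end{theorem}

The proof needs two properties of the trace.

\begin{lemma}\label{lem:add}
If $0\to E'\to E\to E''\to0$ is a termwise exact sequence of cycles, then $t(E)=t(E')+t(E'')$.
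\end{lemma}
\begin{proof}
Let $\F$ be the dg category of twisted complexes $U=(U'\oplus U'',e)$ over $\D$, where $e:U''\to U'$ is closed of degree one, with those morphisms $U\to V$ which have no component $U'\to V''$. It is pretriangulated, and $U'$, $U$, $U''$ define three exact functors $H^0\F\to H^0\D$. Suppose that $U',U'',V',V''\in\B$. Since $\Hom^{-1}(U',V'')=0$, the space $H^0\F(U,V)$ is the kernel of $\Hom(U,V)\to\Hom(U',V'')$. Thus the category of short exact sequences of $\B$ embeds fully in $H^0\F$. A termwise short exact sequence in this category extends to a triangle, because the terms of the cone of its first map are the three cokernels.

Since cycles are exact, the kernels and images in $E'\to E\to E''$ form short exact sequences $\mathbf I=(I'\xrightarrow{j}I\xrightarrow{\pi}I'')$, $\mathbf L$ and $\mathbf N$. So \eqref{eq:three} lifts to three triangles in $H^0\F$. The product $\xi\in H^3\F(\sigma\mathbf I,\mathbf I)$ of their classes is sent by the three functors to the classes whose traces are $t(E')$, $t(E)$ and $t(E'')$.

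The complex $\F(\sigma\mathbf I,\mathbf I)$ is the sum of its subcomplexes $\D(\sigma I'',I)$ and $\D(\sigma I,I')$. Their intersection $\D(\sigma I'',I')$ has $H^4=0$. By the Mayer--Vietoris sequence, $\xi$ is the sum of the images of some $\eta\in\Hom^3(\sigma I'',I)$ and $\zeta\in\Hom^3(\sigma I,I')$. Its three images are therefore $\zeta\,\sigma j$, $\ j\zeta+\eta\,\sigma\pi$ and $\pi\eta$. The lemma follows from (S2).
\end{proof}

The two bracketings of a triple product involve cycles
\begin{align*}
E_1&:B\xrightarrow{i_1}X\xrightarrow{p_1}A\xrightarrow{g_1}\sigma B,&
E_2&:C\xrightarrow{i_2}M\xrightarrow{p_2}X\xrightarrow{g_2}\sigma C,\\
E_3&:C\xrightarrow{i_3}Y\xrightarrow{p_3}B\xrightarrow{g_3}\sigma C,&
E_4&:Y\xrightarrow{i_4}M\xrightarrow{p_4}A\xrightarrow{g_4}\sigma Y.
\end{align*}

\begin{lemma}\label{lem:oct}
Suppose that these cycles satisfy the octahedral relations
\begin{equation}\label{eq:oct}
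\begin{gathered}
i_4i_3=i_2,\qquad p_1p_2=p_4,\qquad g_2i_1=g_3,\qquad \sigma(p_3)g_4=g_1,\\
p_2i_4=i_1p_3,\qquad \sigma(i_3)g_2=g_4p_1.
\end{gathered}
\end{equation}
Then $t(E_1)+t(E_2)=t(E_3)+t(E_4)$.
\end{lemma}
\begin{proof}
Write $(U,U,0)$ and $(0,U,U)$ for the cycles whose only nonzero map is $1_U$. They have trace zero. Put $\lambda=\binom{i_4}{p_3}$ and $\mu=(p_2,-i_1)$, and let $F$ be the sequence
\[
Y\xrightarrow{\ \lambda\ }M\oplus B\xrightarrow{\ \mu\ }X\xrightarrow{\ g_4p_1\ }\sigma Y.
\]
There are termwise split exact sequences
\begin{gather*}
0\to E_3\to E_2\oplus(0,B,B)\oplus(Y,Y,0)\to F\to0,\\
0\to F\to E_4\oplus(B,B,0)\oplus(0,X,X)\to E_1\to0.
\end{gather*}
The components of the four maps, listed summand by summand, are
\[
\begin{array}{llll}
\text{out of }E_3:&(1,i_4,i_1),&(0,p_3,1),&(i_3,1,0);\\[2pt]
\text{into }F:&(i_3,\binom10,1),&(0,\binom01,-i_1),&(-1,-\lambda,0);\\[2pt]
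\text{out of }F:&(1,(1,0),p_1),&(p_3,(0,1),0),&(0,\mu,1);\\[2pt]
\text{into }E_1:&(p_3,p_2,1),&(-1,-i_1,0),&(0,-1,-p_1).
\end{array}
\]
They are morphisms of sequences by \eqref{eq:oct}. The first exact sequence shows that $F$ is a cycle. Lemma \ref{lem:add} now gives $t(E_2)=t(E_3)+t(F)$ and $t(E_4)=t(F)+t(E_1)$.
\end{proof}

Fix $A,B,C,M\in\B$. We call $(E_1,E_2)$ a \emph{left pair} and $(E_3,E_4)$ a \emph{right pair}. An isomorphism of pairs is an isomorphism of the objects $X$, respectively $Y$, compatible with all maps. A \emph{frame} consists of subobjects $U_1\subseteq U_2\subseteq U$ for $U=A,B,C,M$, together with six isomorphisms which identify the subquotients carrying the same letter in the table
\[
\begin{array}{c|cccc}
U&A&B&C&M\\ \hline
U/U_2&\sigma I&\sigma J&T&N\\
U_2/U_1&\sigma R&S&R&S\\
U_1&N&I&J&T
\end{array}
\]
after applying $\sigma$ where indicated.

Each pair determines a frame. For a left pair, put $X_1=\im i_1$ and $X_2=\im p_2$, and
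\[
S=X_1\cap X_2,\quad \sigma J=X_1/S,\quad N=X_2/S,\quad \sigma R=X/(X_1+X_2).
\]
The objects $X_1,X_2$ are quotients of $B,M$, and $X/X_1$, $X/X_2$ are subobjects of $A,\sigma C$. This gives the four flags and four of the isomorphisms. The other two are induced by $g_1$ and $i_2$. For a right pair, put $Y_1=\im i_3$ and $Y_2=\ker i_4$, and
\[
R=Y_1\cap Y_2,\quad T=Y_1/R,\quad I=Y_2/R,\quad S=Y/(Y_1+Y_2).
\]
Now $Y_1,\sigma Y_2$ are quotients of $C,A$, and $Y/Y_1$, $Y/Y_2$ are subobjects of $B,M$. The two remaining isomorphisms are induced by $g_3$ and $p_4$. In $\Gamma$ we have
\begin{equation}\label{eq:classes}
\begin{gathered}
I(E_1)=I,\quad I(E_2)=J+R,\quad I(E_3)=J,\quad I(E_4)=I+R,\\
X=A+B-(1+\sigma)I,\quad Y=B+C-(1+\sigma)J,\quad S=B-I-\sigma J.
\end{gathered}
\end{equation}
The next identity takes the place of Green's formula.

\begin{proposition}\label{prop:green}
For every frame,
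\[
\sum_{(E_1,E_2)}\frac{\psi(t(E_1)+t(E_2))}{|\Aut(E_1,E_2)|}=q^{\chi(S,R)}\sum_{(E_3,E_4)}\frac{\psi(t(E_3)+t(E_4))}{|\Aut(E_3,E_4)|},
\]
where the sums run over the isomorphism classes of left and right pairs with this frame.
\end{proposition}
\begin{proof}
Let $a_-\in\Ext^1(\sigma R,N)$ and $a_+\in\Ext^1(\sigma I,\sigma R)$ be the classes of $A_2$ and $A/A_1$. Define $b_\pm,c_\pm,m_\pm$ in the same way, and put
\begin{align*}
o_X&=b_+\sigma(c_-)+m_+a_-\in\Hom^2(\sigma R,S),\\
o_Y&=\sigma^{-1}(a_+)b_-+c_+m_-\in\Hom^2(S,R).
\end{align*}
A left pair with the given frame is an object $X$ with short exact sequences
\[
B/B_1\rightarrowtail X\twoheadrightarrow A_2,\qquad M/M_1\rightarrowtail X\twoheadrightarrow\sigma C_2
\]
which complete the four outer objects to a commutative $3\times3$ diagram with corners $S,\sigma J,N,\sigma R$. Equivalently, it is a blended extension of
\begin{gather*}
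0\to S\to(B/B_1)\sqcup_S(M/M_1)\to\sigma J\oplus N\to0,\\
0\to\sigma J\oplus N\to\sigma C_2\times_{\sigma R}A_2\to\sigma R\to0.
\end{gather*}
By Lemma \ref{lem:blend}, left pairs exist if and only if $o_X=0$. Their classes then form a torsor under $\Ext^1(\sigma R,S)$, and their automorphism groups are $\Hom(\sigma R,S)$. In the same way, right pairs are the blended extensions of $(C/C_1)\sqcup_R\sigma^{-1}(A/A_1)$ and $M_2\times_SB_2$. They exist if and only if $o_Y=0$, their classes then form a torsor under $\Ext^1(S,R)$, and their automorphism groups are $\Hom(S,R)$.

We determine how the traces vary. A class $\zeta\in\Ext^1(\sigma R,S)$ changes one of the three classes \eqref{eq:three} of each of $E_1,E_2$, namely that of $X$, by the image of $\zeta$. Let $\pi:C_2\to R$ be the projection and $\xi_C\in\Ext^1(T,C_2)$ the class of $C$, so that $\pi\xi_C=c_+$. By (S2), the changes in $t(E_1)$ and $t(E_2)$ are
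\[
t_I(b_-\zeta a_+)=t_R(\sigma^{-1}(a_+)b_-\zeta),\qquad t_{C_2}(\xi_Cm_-\zeta\,\sigma\pi)=t_R(c_+m_-\zeta).
\]
Their sum is $t_R(o_Y\zeta)$. Similarly, let $\zeta\in\Ext^1(S,R)$, let $j:R\to\sigma^{-1}(A/A_1)$ be the inclusion, and let $\xi_A\in\Ext^1(A/A_1,N)$ be the class of $A$. The changes in $t(E_3)$ and $t(E_4)$ are
\[
t_J(c_-\zeta b_+)=t_R(\zeta b_+\sigma(c_-)),\qquad t_{\sigma^{-1}(A/A_1)}(j\zeta m_+\xi_A)=t_R(\zeta m_+a_-).
\]
Their sum is $t_R(\zeta o_X)$.

If $o_Y\ne0$, the right sum in the statement is empty. The left sum is empty or is a multiple of $\sum_\zeta\psi(t_R(o_Y\zeta))$, which vanishes by (S1). The case $o_X\neq0$ is symmetric.

If $o_X=o_Y=0$, both kinds of pairs exist. Any left pair and any right pair satisfy \eqref{eq:oct}: the two sides of the six relations are the canonical maps through $T$, $N$, $\sigma J$, $\sigma I$, $S$ and $\sigma R$, respectively. By Lemma \ref{lem:oct}, all numerators in the two sums are equal. It remains to note that
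\[
\frac{|\Ext^1(\sigma R,S)|}{|\Hom(\sigma R,S)|}=\frac{|\Hom^2(S,R)|}{|\Hom^3(S,R)|}=q^{\chi(S,R)}\frac{|\Ext^1(S,R)|}{|\Hom(S,R)|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
The assertion about the unit is immediate. Expand $(u_{A,\alpha}*u_{B,\beta})*u_{C,\gamma}$ and $u_{A,\alpha}*(u_{B,\beta}*u_{C,\gamma})$, and collect terms according to $[M]$ and the frame. Summing over $[X]$, $E_1$ and $E_2$ with weight $1/a_X$ is the same as summing over classes of left pairs with weight $1/|\Aut(E_1,E_2)|$, and likewise for right pairs. So a frame contributes the two sums of Proposition \ref{prop:green}, multiplied by $a_M^{-1}u_{M,\alpha+\beta+\gamma+I+J+R}$ and by $q^l$ and $q^r$, respectively. By \eqref{eq:classes},
\begin{align*}
l={}&\chi(B+\beta,\alpha)+\chi(B+\alpha+\beta,I)+\chi(C+\gamma,\alpha+\beta+I)\\
&+\chi(C+\alpha+\beta+\gamma+I,J+R),\\
r={}&\chi(C+\gamma,\beta)+\chi(C+\beta+\gamma,J)+\chi(B+C+\beta+\gamma-\sigma J,\alpha)\\
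&+\chi(B+C+\alpha+\beta+\gamma-\sigma J,I+R).
\end{align*}
Hence $r-l=\chi(S,R)-\chi(\sigma J,\alpha+I)-\chi(\alpha+I,J)=\chi(S,R)$ by \eqref{eq:chi}. By Proposition \ref{prop:green}, the two contributions agree.
\end{proof}

\section{$m$-periodic extended derived Hall algebras in dimension two}
In this section, $\A$ is an abelian category with finite dimensional spaces $\Ext^n$ for $n\geq0$, and with $\Ext^n=0$ for $n\ge3$. We put $\G=\A^m$ and write $\lr{\cdot,\cdot}$ for its Euler form.

\begin{definition}
An \emph{$m$-periodic Higgs object} of $\A$ is a pair $(U,\phi)$ with $U\in\G$ and $\phi\in\Ext^2_\G(\sigma U,U)^*$. A morphism $(U,\phi)\to(V,\phi')$ is a morphism $f:U\to V$ in $\G$ such that
\begin{equation}\label{eq:higgs}
\phi'(f\theta)=\phi(\theta\,\sigma f)\qquad\text{for all }\theta\in\Ext^2_\G(\sigma V,U).
\end{equation}
We denote this category by $\Hig_m(\A)$. The automorphism $\sigma$ acts on it by transport of structure.
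\end{definition}
For coherent sheaves on a smooth projective surface, $\phi$ is a cyclic family of morphisms $U_i\to U_{i-1}\otimes\omega$, which explains the name.

\begin{proposition}\label{prop:higgs}
The category $\Hig_m(\A)$ is abelian, and the forgetful functor to $\G$ is exact. It is part of a Serre triple $(\Hig_m(\A),\sigma,t)$ with Euler form
\begin{equation}\label{eq:chihiggs}
\chi(U,V)=\lr{U,V}-\lr{\sigma V,U}.
\end{equation}
\end{proposition}
\begin{proof}
Let $f:(U,\phi)\to(V,\phi')$ be a morphism, with kernel $j:W\to U$ in $\G$. Since $\Ext^2$ is right exact, $\Ext^2(\sigma W,W)$ is the cokernel of $\Ext^2(\sigma V,W)\to\Ext^2(\sigma U,W)$. By \eqref{eq:higgs}, the form $\theta\mapsto\phi(j\theta)$ descends to a form $\phi_W$ on this cokernel, and $j$ becomes a Higgs morphism. Suppose that $jh:(U',\phi'')\to(U,\phi)$ is a Higgs morphism. Every class in $\Ext^2(\sigma W,U')$ has the form $\theta\,\sigma j$, and $\phi_W(h\theta\,\sigma j)=\phi(jh\theta)=\phi''(\theta\,\sigma j\,\sigma h)$. So $h$ is a Higgs morphism, and $j$ is a kernel. Cokernels are constructed dually. The forgetful functor reflects isomorphisms, which proves the first assertion.

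Let $\widehat\G$ be $\G$ if $\G$ has enough projectives, and the category of pro-objects of $\G$ otherwise. It has enough projectives, and $\G\to\widehat\G$ preserves all $\Ext$ groups (by the duals of \cite[Theorems 8.6.5 and 15.3.1]{KS}). For bounded above complexes $P,Q$ of projectives of $\widehat\G$, let $(D(P,Q),\partial)$ be the usual Hom complex, and put
\[
\widetilde D^n(P,Q)=D^n(P,Q)\oplus D^{3-n}(\sigma Q,P)^*.
\]
For $s$ of degree $n$ in the second summand and $f,f'$ in $D$, define
\[
(fsf')(\theta)=s(f'\theta\,\sigma f),\qquad(\partial s)(\theta)=-(-1)^ns(\partial\theta),\qquad(\sigma s)(\sigma\theta)=s(\theta),
\]
and let the product of two elements of second summands be zero. These formulas satisfy associativity and the Leibniz rule, so $\widetilde D$ is a dg category with an automorphism $\sigma$. Define $t_P(f,s)=s(1_{\sigma P})$ on $\widetilde D^3(\sigma P,P)$. It vanishes on coboundaries. For $x=(f,s)\in\widetilde D^n(P,Q)$ and $y=(f',s')\in\widetilde D^{3-n}(\sigma Q,P)$,
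\begin{equation}\label{eq:cyclic}
t_Q(xy)=s(f')+s'(\sigma f)=t_P(y\,\sigma x).
\end{equation}

Let $\D$ have as objects the pairs $(P,\varphi)$, where $\varphi\in D^2(\sigma P,P)^*$ vanishes on coboundaries. Such a $\varphi$ is a closed element of $\widetilde D^1(P,P)$ with square zero. The complex of morphisms $(P,\varphi)\to(Q,\varphi')$ is $\widetilde D(P,Q)$, with differential $x\mapsto\partial x+\varphi'x-(-1)^nx\varphi$ in degree $n$. By \eqref{eq:cyclic}, $t$ still vanishes on coboundaries. The category $\D$ is closed under shifts. If $(e,s):(P,\varphi)\to(Q,\varphi')$ is closed of degree one, its twisted complex is represented by
\begin{equation}\label{eq:twisted}
\bigl((P\oplus Q,d+e),\ \varphi+\varphi'+s\bigr).
\end{equation}
Hence $\D$ is pretriangulated, and forgetting $\varphi$ preserves cones.

Suppose that $P,Q$ are resolutions of $U,V\in\G$. The second summand of $\widetilde D(P,Q)$ is a subcomplex, and gives an exact sequence
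\[
\cdots\to\Ext^{3-n}_\G(\sigma V,U)^*\to\Hom^n\to\Ext^n_\G(U,V)\to\Ext^{2-n}_\G(\sigma V,U)^*\to\cdots,
\]
where $\Hom^n=H^n\D((P,\varphi),(Q,\varphi'))$. Thus $\Hom^n$ is finite dimensional and vanishes for $n<0$, formula \eqref{eq:chihiggs} holds, and $\Hom^0$ is the space of morphisms satisfying \eqref{eq:higgs}. Every form on $\Ext^2(\sigma U,U)$ is induced by some $\varphi$. So these objects form a full subcategory of $H^0\D$ equivalent to $\Hig_m(\A)$. By \eqref{eq:twisted}, it is closed under extensions, and its triangles give short exact sequences. Conversely, the cone of a monomorphism has as underlying complex a resolution of the cokernel, so it is the cokernel in $\Hig_m(\A)$. This proves admissibility.

Condition (S2) follows from \eqref{eq:cyclic}. The pairing \eqref{eq:cyclic} vanishes on the product of the two subcomplexes, and pairs each of them with the opposite quotient by evaluation. Therefore (S1) follows from the five lemma.
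\end{proof}

\begin{definition}
The \emph{$m$-periodic extended derived Hall algebra} of $\A$ is $\DHe(\A)=\mathcal H^{\rm e}(\Hig_m(\A),\sigma,t)$, formed with $\Gamma=K(\G)$ and the form \eqref{eq:chihiggs}.
\end{definition}

It is associative by Theorem \ref{thm:assoc}. If $\A$ has enough projectives, the trace of a cycle has a short expression. Choose resolutions $P_I,P_L,P_N$ of length at most two for the objects of $\G$ in \eqref{eq:three}, and horseshoe resolutions
\begin{equation}\label{eq:horse}
\begin{gathered}
P_B=(P_I\oplus P_L,d+e_B),\qquad P_M=(P_L\oplus P_N,d+e_M),\\
P_A=(P_N\oplus\sigma P_I,d+e_A).
\end{gathered}
\end{equation}
Here each $e$ is a cocycle of degree one from the second summand to the first. All cochains of degree two are cocycles, so $\phi_A,\phi_B,\phi_M$ are forms on cochains. By \eqref{eq:higgs} they have the shape \eqref{eq:twisted}. Thus $\xi_B$ is represented by $(e_B,s_B)$, where $s_B$ is the restriction of $\phi_B$ to $D^2(\sigma P_I,P_L)$, and similarly for $\xi_M$ and $\xi_A$. Multiplying in $\widetilde D$ gives
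\begin{equation}\label{eq:phase}
t(E)=\phi_A(e_Be_M)+\phi_B(e_Me_A)+\phi_M(e_Ae_B).
\end{equation}

\begin{proposition}\label{prop:hered}
If $\A$ is hereditary, then $\DHe(\A)$ with Bridgeland's twist is the algebra of \cite[Definition 3.1]{Z}.
\end{proposition}
\begin{proof}
Here $\Hig_m(\A)=\G$, and all traces of cycles vanish because products of two extension classes vanish. Put $\kappa(\alpha)=\sum_{i=1}^{m-1}\lr{\alpha_{i-1},\alpha_i}-\lr{\alpha_0,\alpha_{m-1}}$ if $m>1$, and $\kappa=0$ if $m=1$. Let $u_A=u_{A,0}$ and $K_\alpha=v^{2\lr{\alpha,\alpha}-\kappa(\alpha)}u_{0,\alpha}$. These correspond to Zhang's $u_{\bigoplus A_i[i]}$ and $\prod_iK_{\alpha_i,i}$. Indeed, let $n_I$ be the number of $E\in\E(A,B;M)$ with $I(E)\cong I$. By \cite[Lemma 2.6]{Z}, his dual derived Hall numbers satisfy
\begin{equation}\label{eq:ZH}
h_I:=\prod_i\frac{H^{M_i}_{I_i[1]\oplus A_i,\,B_i\oplus I_{i-1}[-1]}}{a_{I_i}}=q^{\lr{\sigma I,I}-\lr{A,I}-\lr{\sigma I,B}}\,\frac{n_I}{a_M}.
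\end{equation}
Write $(x,y)=\lr{x,y}+\lr{y,x}$. Since $M=A+B-(1+\sigma)I$ in $\Gamma$, the twisted form of \eqref{eq:main} gives
\begin{gather*}
u_Au_B=\sum_{[I],[M]}v^{\lr{A,B}+\lr{M,I-\sigma I}+\kappa(I)}h_I\,u_MK_I,\qquad K_\alpha u_B=v^{(\alpha-\sigma\alpha,B)}u_BK_\alpha,\\
K_\alpha K_\beta=v^{\lr{\alpha,\sigma\beta}-\lr{\sigma\alpha,\beta}+\kappa(\alpha+\beta)-\kappa(\alpha)-\kappa(\beta)}K_{\alpha+\beta}.
\end{gather*}
Written in components, these are the formulas (3.5)--(3.7) of \cite{Z}.
\end{proof}

\begin{example}
Let $m=1$, and let $\A$ be the category of representations of $1\xrightarrow{a}2\xrightarrow{b}3$ with $ba=0$. A Higgs object is a representation with a further arrow $c:3\to1$ such that $cb=ac=0$. Let $S_i$ be the simple Higgs objects, and $P_i$ the indecomposable of length two with top $S_i$. A nonzero $g:P_1\to P_3$ has image $S_1$, kernel $S_2$ and cokernel $S_3$. For such a $g$, the trace \eqref{eq:phase} is a nonzero linear form on $\Ext^1(S_2,S_3)\cong k$. Since $\chi(P_3,S_1)=-1$,
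\[
u_{P_1,0}*u_{P_3,0}=q^{-1}u_{P_1\oplus P_3,0}+(1-q^{-1})\bigl(u_{S_2\oplus S_3,S_1}-u_{P_2,S_1}\bigr).
\]
The minus sign is the character sum $\sum_{\lambda\neq0}\psi(\lambda)$. An unweighted count would give $q-1$ in its place.
\end{example}

\section{Odd periods and Hall algebras without $K$-elements}
In this section, $(\B,\sigma,t)$ is a Serre triple such that $1+\sigma$ is invertible on $\Gamma\otimes\mathbb Q$. This holds for $\Hig_m(\A)$ when $m$ is odd. It also holds in Example \ref{ex:serre}, where $\sigma$ acts unipotently on $K(\B)$. Put $\Omega(x,y)=\chi(x,(1+\sigma)^{-1}y)$.

\begin{theorem}
The space with basis $u_A$, $[A]\in\Iso(\B)$, is an associative algebra under the product
\[
u_Au_B=v^{\Omega(A,B)}\sum_{[M]}\ \sum_{E\in\E(A,B;M)}v^{\chi(B-A-I(E),I(E))}\,\frac{\psi(t(E))}{a_M}\,u_M.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:chi}, $\chi((1+\sigma)x,y)=\chi(x,y)-\chi(y,x)$, so $\Omega$ is skew-symmetric. With the notation of \eqref{eq:classes}, it follows that
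\[
\Omega(X,C)=\Omega(A+B,C)+\chi(C,I),\qquad\Omega(A,Y)=\Omega(A,B+C)-\chi(A,J).
\]
For a fixed frame, the exponent of $v$ in $u_A(u_Bu_C)$ therefore exceeds that in $(u_Au_B)u_C$ by
\[
-\chi(J+\sigma J+R,I)+\chi(R-I-\sigma I,J)+\chi(2B-2I-\sigma I-\sigma J,R).
\]
By \eqref{eq:chi} this equals $2\chi(S,R)$. We conclude by Proposition \ref{prop:green}, as in the proof of Theorem \ref{thm:assoc}.
\end{proof}

\begin{remark}
Let $\B=\Hig_m(\A)$ with $m$ odd. In the basis $v^{-\lr{A,(1+\sigma)^{-1}A}}u_A$, the total exponent of $v$ becomes
\[
\sum_{j=0}^{m-1}(-1)^j\lr{A,\sigma^jB}+2\bigl(\lr{\sigma I,I}-\lr{A,I}-\lr{\sigma I,B}\bigr).
\]
By \eqref{eq:ZH}, for hereditary $\A$ we recover the odd periodic derived Hall algebra of \cite[Definition 4.1]{Z}.
\end{remark}

\section{Comparison with Bridgeland's Hall algebras}
In this section, we first treat global dimension at most two and then deduce the general case.

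\subsection{Global dimension at most two}
Let $\A$ be as in Section 4, and assume that it has enough projectives. Let $\PP$ be its subcategory of projectives, so that $K(\PP^m)=K(\G)$. For $X\in C_m(\PP)$, let $H(X)\in\G$ be its homology and $b(X)\in K(\G)$ the class of its subobject of boundaries. Then $X=H(X)+(1+\sigma)b(X)$ in $K(\G)$, and $b(K_P)=P$. So the element
\[
\{X\}_\alpha=[X]_{\alpha-b(X)}
\]
depends only on $\alpha\in K(\G)$ and on the homotopy type $\{X\}$. These elements form a basis of $\BH_m(\PP)$. We extend the notation $(\cdot)_\alpha$ linearly to combinations of homotopy types.

All resolutions below have the form $P=(P_2\to P_1\to P_0)$. Let $P$ resolve $A\in\G$, and let $x\in D^2(\sigma P,P)=\Hom(\sigma P_2,P_0)$. Define the periodic complex
\[
C(P,x)=(P_0\oplus\sigma P_1\oplus\sigma^2P_2,\ d+x).
\]
Since $P$ is a resolution, the inclusion of $P_0$ identifies its homology with $A$, and its class of boundaries is $P_1-P_2+\sigma P_2$.

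Conversely, let $H(X)=A$. Choose $u_0:P_0\to\ker d_X$ lifting $P_0\to A$, and $u_1:\sigma P_1\to X$ with $du_1=u_0d$. Then $-u_1d$ maps $\sigma P_2$ to $\ker d_X$, and so defines a class $\delta(X)\in\Ext^2(\sigma A,A)$. Up to a fixed sign, this is the Yoneda class of
\[
0\to A\to X/\im d\to\sigma\ker d\to\sigma A\to0.
\]
Hence it is independent of the choices and natural in $X$. Taking inclusions for $u_0,u_1$ shows that $\delta(C(P,x))$ is the class of $x$. The following lemma is a form of the classification in \cite[Section 2]{BM}.

\begin{lemma}\label{lem:class}
If $x$ represents $\delta(X)$, there is a homotopy equivalence $C(P,x)\to X$ inducing $1_A$. Thus homotopy types correspond bijectively to isomorphism classes of pairs $(A,\delta)$ with $\delta\in\Ext^2(\sigma A,A)$.
\end{lemma}
\begin{proof}
The map $\sigma P_2\to A$ induced by $u_0x+u_1d$ extends to $\sigma P_1$. After changing $u_1$ by a map to $\ker d_X$, we may assume that it is zero. Then $u_0x+u_1d=du_2$ for some $u_2$, and $(u_0,u_1,u_2):C(P,x)\to X$ is a chain map inducing $1_A$. Its cone is an acyclic complex of projectives, which is contractible because the global dimension is finite.
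\end{proof}

Write $\{A,\delta\}$ for the homotopy type of $(A,\delta)$. For a Higgs object $(A,\phi)$, define $w_{(A,\phi)}$ by the first of the following formulas. The second is Fourier inversion:
\begin{equation}\label{eq:fourier}
w_{(A,\phi)}=\Av_\delta\,\psi(-\phi(\delta))\{A,\delta\},\qquad\{A,\delta\}=\sum_\phi\psi(\phi(\delta))\,w_{(A,\phi)}.
\end{equation}
The Fourier transform is $\Aut(A)$-equivariant, so it induces an isomorphism on coinvariants. Hence the $w_{\mathbf A}$, for $[\mathbf A]\in\Iso(\Hig_m(\A))$, form a basis of the span of all homotopy types.

Let $X,Y$ have homologies $A,B$. A cocycle $f$ from $X$ to $Y$ induces a morphism $g=H(f):A\to\sigma B$, whose image we denote by $\sigma I_g$. The exact sequence
\[
0\to\ker d_Y\to\ker d_{Z_f}\to\ker d_X\to\sigma I_g\to0
\]
gives $b(Z_f)=b(X)+b(Y)+I_g$. Put
\begin{gather*}
n(\alpha,\beta)=\lr{A,B}+\lr{A+\alpha,\beta}+\lr{\sigma\alpha,B+\beta},\\
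\epsilon=\lr{X,Y}-n(b(X),b(Y))=\lr{A,\sigma b(Y)}+\lr{b(X),Y}.
\end{gather*}
Then \eqref{eq:loc} becomes
\begin{equation}\label{eq:Sg}
\{X\}_\alpha\diamond\{Y\}_\beta=q^{-n(\alpha,\beta)}\sum_{g:A\to\sigma B}(S_g)_{\alpha+\beta+I_g},\qquad S_g=q^{-\epsilon}\sum_{H(f)=g}\{Z_f\}.
\end{equation}
We may also write $S_g$ as $q^{n(b(X),b(Y))}/|\Hom(X,Y)|$ times the sum of the middle terms of those classes in $\Ext^1(X,Y)$ which induce $g$. By \eqref{eq:homK}, this scalar is unchanged when contractible summands are added to $X$ or $Y$, and the sum is computed in the homotopy category. By Lemma \ref{lem:class}, $S_g=S_g(\delta,\delta')$ therefore depends only on $g$, $\delta=\delta(X)$ and $\delta'=\delta(Y)$. So we may compute it with resolutions adapted to $g$.

Let $X=C(P,x)$ and $Y=C(Q,y)$. Then
\[
\Hom_\G(X,\sigma^nY)=\bigoplus_{s=-2}^2D^s(P,\sigma^{n-s}Q).
\]
We call $s$ the \emph{weight}. Weights add under composition, and the differentials of $X,Y$ have components of weights one and two. Put $d^s_j=\dim D^s(P,\sigma^jQ)$.

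\begin{lemma}\label{lem:normal}
Let $f_0\in D^0(P,\sigma Q)$ satisfy $df_0+f_0d=0$ and induce $g$. Then
\[
S_g=q^{-d^1_0+d^2_0-d^2_{-1}}\sum\{Z_{f_0+h+r}\},
\]
where the sum runs over the $h\in D^1(P,Q)$ and $r\in D^2(P,\sigma^{-1}Q)$ such that $f_0+h+r$ is a cocycle.
\end{lemma}
\begin{proof}
Up to sign changes in the differential of $P$, the component of lowest weight of a cocycle is closed in one of the complexes $D(P,\sigma^jQ)$. These complexes are exact in negative degrees. Let $H(f)=g$. The component of $f$ of weight $-2$ is closed, hence zero. The component of weight $-1$ is removed by subtracting the coboundary of a unique $\theta\in D^{-2}(P,\sigma^2Q)$. The new component of weight zero induces $g$. It is made equal to $f_0$ by subtracting the coboundary of a unique $\theta'$ in a fixed complement of the closed elements of $D^{-1}(P,\sigma Q)$. Thus each cocycle $f_0+h+r$ accounts for exactly $q^{d^{-2}_2+d^{-1}_1-d^{-2}_1}$ cocycles inducing $g$, all cohomologous to it. Finally,
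\begin{align*}
\epsilon={}&\lr{P_0-P_1+P_2,\ \sigma Q_1-\sigma Q_2+\sigma^2Q_2}\\
&+\lr{P_1-P_2+\sigma P_2,\ Q_0+\sigma Q_1+\sigma^2Q_2}\\
={}&\lr{P_0,\sigma Q_1-\sigma Q_2+\sigma^2Q_2}+\lr{P_1,Q_0+\sigma Q_2}+\lr{P_2,Q_1-Q_0+\sigma^{-1}Q_0}\\
={}&(d^{-2}_2+d^{-1}_1-d^{-2}_1)+(d^1_0-d^2_0+d^2_{-1}).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:key}
Let $\mathbf A=(A,\phi_A)$ and $\mathbf B=(B,\phi_B)$ be Higgs objects. Let $g:A\to\sigma B$ be a morphism in $\G$ with kernel $N$ and image $\sigma I$, and put $L=B/I$. Then
\[
\Av_{\delta,\delta'}\,\psi(-\phi_A(\delta)-\phi_B(\delta'))\,S_g(\delta,\delta')=q^{\lr{N,L}}\sum_{[\mathbf M]}\sum_E\frac{\psi(t(E))}{a_{\mathbf M}}\,w_{\mathbf M},
\]
where $E$ runs over the cycles in $\E(\mathbf A,\mathbf B;\mathbf M)$ with last map $g$. In particular, the left side vanishes unless $g$ is a Higgs morphism.
\end{proposition}
\begin{proof}
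Take $P_A,P_B$ as in \eqref{eq:horse}, and put $X=C(P_A,x)$ and $Y=C(P_B,y)$. We average over the cochains $x,y$ instead of their classes. Cochains are written in blocks, so that, for instance, $h_{LN}$ has source $P_N$ and target $P_L$. Let the only nonzero block of $f_0$ be $\varepsilon:\sigma P_I\to\sigma P_I$, which is $(-1)^j$ on the $j$-th term.

\emph{Step 1: the cocycles.} All maps of weight at least three vanish, and $\varepsilon$ acts trivially on cochains of degree two. So $f=f_0+h+r$ is a cocycle if and only if $e_M:=h_{LN}$ satisfies $\partial e_M=0$ and
\begin{equation}\label{eq:blocks}
\begin{gathered}
-x_{IN}=\partial h_{IN}+e_Be_M,\qquad -y_{LI}=\partial h_{LI}+e_Me_A,\\
-y_{II}=x_{II}+\partial h_{II}+h_{IN}e_A+e_Bh_{LI}.
\end{gathered}
\end{equation}
Here $\partial$ is formed with the differentials of $P_I,P_L,P_N$. These equations determine $x_{IN},y_{LI},y_{II}$. Apart from the cocycle $e_M$, all other blocks of $x,y,h,r$ are free.

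\emph{Step 2: the middle term.} The block $\varepsilon+h_{II}+r_{II}$ of the differential of $Z_f$ is invertible. Its source and the image of this source under the differential form a contractible direct summand of $Z_f$. Gaussian elimination identifies the quotient with the total object of $P_L\oplus P_N$. Its differential is the restricted differential
\[
d+e_M+x_{NN}+y_{LL}+r_{LN}
\]
minus $(e_A+h_{LI})\,\varepsilon\,(h_{IN}+e_B)$, since the other correction terms have weight at least three. This composite passes through the middle term of $P_I$, where $\varepsilon=-1$. So $Z_f$ is homotopy equivalent to $C(P_M,z)$, where $P_M$ is as in \eqref{eq:horse} and
\begin{align*}
z_{NN}&=x_{NN}+e_Ah_{IN},&z_{NL}&=e_Ae_B,\\
z_{LL}&=y_{LL}+h_{LI}e_B,&z_{LN}&=r_{LN}+h_{LI}h_{IN}.
\end{align*}
The complex $P_M$ resolves the extension $M$ of $N$ by $L$ defined by $e_M$. Hence we have a cycle $E:B\to M\to A\to\sigma B$ in $\G$ with last map $g$.

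\emph{Step 3: the character sum.} Expand $\{Z_f\}$ by \eqref{eq:fourier}. For fixed $e_M$ and $\phi_M$, we have to average $\psi(\Phi)$ over the free blocks, where
\[
\Phi=\phi_M(z)-\phi_A(x)-\phi_B(y).
\]
Write $\phi_A^{NI}$ for the restriction of $\phi_A$ to the block $NI$, and so on. The free blocks $x_{NI},y_{IL},r_{LN},x_{NN},y_{LL},x_{II}$ occur in $\Phi$ linearly with constant coefficients. The average over them vanishes unless
\begin{equation}\label{eq:compat}
\phi_A^{NI}=\phi_B^{IL}=\phi_M^{LN}=0,\quad\phi_A^{NN}=\phi_M^{NN},\quad\phi_B^{LL}=\phi_M^{LL},\quad\phi_A^{II}=\sigma\phi_B^{II}.
\end{equation}
The map $M\to A$ lifts to the chain map whose only nonzero block is $1_{P_N}$. For this map, \eqref{eq:higgs} reads $\phi_A^{NI}=\phi_M^{LN}=0$ and $\phi_A^{NN}=\phi_M^{NN}$. The other two maps of $E$ are treated in the same way. So \eqref{eq:compat} says precisely that $E$ is a cycle of Higgs objects. In that case \eqref{eq:blocks} gives
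\begin{align*}
\Phi={}&\phi_A(e_Be_M)+\phi_B(e_Me_A)+\phi_M(e_Ae_B)+\phi_A(\partial h_{IN}+e_Ah_{IN}+h_{IN}e_A)\\
&+\phi_B(\partial h_{LI}+e_Bh_{LI}+h_{LI}e_B)+\phi_B(\partial h_{II}+h_{II}e_B),
\end{align*}
where we have added the term $\phi_B(h_{II}e_B)$, which is zero as $\phi_B^{IL}=0$. The last three arguments are coboundaries in $D(\sigma P_A,P_A)$ or $D(\sigma P_B,P_B)$. Therefore $\Phi=t(E)$ by \eqref{eq:phase}.

\emph{Step 4: the normalization.} Put $c^s=\dim D^s(P_N,P_L)$. The free blocks of $h$ and $r$ have total dimension $d^1_0-c^1+d^2_{-1}$. The three determined blocks of $x,y$ have total dimension $d^2_0-c^2$. By Lemma \ref{lem:normal}, the left side of the proposition equals
\[
q^{c^2-c^1}\sum_{e_M}\ \sum_{\phi_M\text{ satisfying }\eqref{eq:compat}}\psi(t(E))\,w_{(M,\phi_M)}.
\]
Each class in $\Ext^1_\G(N,L)$ has $q^{c^0-c^{-1}+c^{-2}}/|\Hom_\G(N,L)|$ representatives $e_M$, and $\sum_s(-1)^sc^s=\lr{N,L}$. Summing over $\Ext^1_\G(N,L)$ with weight $1/|\Hom_\G(N,L)|$ is the same as summing over $[M]$ and all short exact sequences $L\rightarrowtail M\twoheadrightarrow N$ with weight $1/a_M$. Grouping the $\phi_M$ into $\Aut(M)$-orbits gives the right side.
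\end{proof}

\begin{theorem}\label{thm:iso}
Let $\A$ be a Hom-finite abelian category of global dimension at most two with enough projectives $\PP$. For every $m\geq1$, the map
\[
\DHe(\A)\longrightarrow\BH_m(\PP),\qquad u_{(A,\phi),\alpha}\longmapsto q^{-\lr{A+\alpha,\alpha}}\Av_{\delta\in\Ext^2(\sigma A,A)}\psi(-\phi(\delta))\,\{A,\delta\}_\alpha,
\]
is an isomorphism of graded algebras.
\end{theorem}
\begin{proof}
The map sends a basis to a basis and preserves degrees. By \eqref{eq:Sg} and Proposition \ref{prop:key},
\begin{equation}\label{eq:ww}
(w_{\mathbf A})_\alpha\diamond(w_{\mathbf B})_\beta=\sum_{[\mathbf M]}\ \sum_{E\in\E(\mathbf A,\mathbf B;\mathbf M)}q^{\lr{A-\sigma I,B-I}-n(\alpha,\beta)}\,\frac{\psi(t(E))}{a_{\mathbf M}}\,(w_{\mathbf M})_{\gamma},
\end{equation}
where $I=I(E)$ and $\gamma=\alpha+\beta+I$. The rescaling adds $\lr{M+\gamma,\gamma}-\lr{A+\alpha,\alpha}-\lr{B+\beta,\beta}$ to the exponent of $q$. Since $M+\gamma=A+B+\alpha+\beta-\sigma I$, the total is
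\[
\lr{B+\beta,\alpha}-\lr{\sigma\alpha,B+\beta}+\lr{B+\alpha+\beta,I}-\lr{\sigma I,B+\alpha+\beta}.
\]
By \eqref{eq:chihiggs}, this is the exponent in \eqref{eq:main}.
\end{proof}

By Proposition \ref{prop:hered}, the hereditary case of Theorem \ref{thm:iso} is \cite[Theorem 5.2]{Z}.

\begin{remark}\label{rem:sharp}
Lemma \ref{lem:class} fails for every $m$ whenever the global dimension is finite and at least three. Take a triangle $V[2]\to Z\to U\xrightarrow{\eta}V[3]$ with $U,V\in\A$ and $\eta\ne0$, represented by bounded complexes of projectives. Let $\pi$ be the functor which folds them into $m$-periodic complexes. The complexes $\pi Z$ and $\pi(U\oplus V[2])$ have the same homology. Both have $\delta=0$, because before folding there is no homology in two consecutive degrees. But $\pi$ is faithful on homotopy categories, so $\pi\eta\neq0$. Hence there are fewer homotopy classes of maps from $\pi U$ to $\pi Z$ than to $\pi(U\oplus V[2])$, and the two complexes are not homotopy equivalent.
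\end{remark}

\subsection{Arbitrary global dimension}
We avoid this difficulty by taking homology in a functor category. Let $\PP$ be any Hom-finite idempotent complete additive category, and embed it fully in a Hom-finite additive category $\K$ with kernels. If $\PP$ consists of the projectives of a Hom-finite abelian category $\A$, one may take $\K=\A$, or the closure of $\PP$ under kernels in $\A$. In general one may take $\K=(\md\PP^{\rm op})^{\rm op}$.

The category $\md\K$ of finitely presented contravariant functors is Hom-finite and abelian, and its projectives are the representable functors. Its global dimension is at most two, since the kernel of a map of representable functors is representable (see \cite{Au}). For $X\in C_m(\PP)$, we now form $H(X)$, $b(X)$ and $\delta(X)$ in $\G=(\md\K)^m$.

\begin{theorem}\label{thm:emb}
For every $m\ge1$ there is an injective homomorphism of algebras $\BH_m(\PP)\to\DHe(\md\K)$, given by
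\[
[X]_\gamma\longmapsto q^{\lr{A+\alpha,\alpha}}\sum_{\phi\in\Ext^2(\sigma A,A)^*}\psi\bigl(\phi(\delta(X))\bigr)\,u_{(A,\phi),\alpha},
\]
where $A=H(X)$ and $\alpha=b(X)+\gamma$. It is an isomorphism if and only if $\PP\to\K$ is an equivalence.
\end{theorem}
\begin{proof}
By the Krull--Schmidt theorem, $K(\PP^m)\to K(\K^m)$ is injective, and $C_m(\PP)$ is closed under direct summands in $C_m(\K)$. So the basis of $\BH_m(\PP)$ is a subset of the basis of $\BH_m(\K)$, and it is the whole basis exactly when $\PP\to\K$ is an equivalence. The inclusion is multiplicative by \eqref{eq:loc}. Compose it with the inverse of the isomorphism of Theorem \ref{thm:iso} for $\md\K$, which is given by \eqref{eq:fourier}.
\end{proof}

\begin{corollary}\label{cor:numbers}
Let $X,Y,Z\in C_m(\PP)$ have homologies $A,B,M$ and invariants $\delta_X,\delta_Y,\delta_Z$, and put $\iota=b(Z)-b(X)-b(Y)$. Then
\begin{multline*}
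\frac{|\Ext^1(X,Y)_Z|}{|\Hom(X,Y)|}=\frac{q^{\lr{A-\sigma\iota,B-\iota}-n(b(X),b(Y))}}{|\Aut(M,\delta_Z)|\,|\Ext^2(\sigma M,M)|}\\
\times\sum_{\phi_A,\phi_B,\phi_M}\ \sum_E\psi\bigl(t(E)+\phi_A(\delta_X)+\phi_B(\delta_Y)-\phi_M(\delta_Z)\bigr).
\end{multline*}
Here $\Aut(M,\delta_Z)$ is the stabilizer of $\delta_Z$ in $\Aut(M)$, the inner sum runs over the $E\in\E((A,\phi_A),(B,\phi_B);(M,\phi_M))$ such that $I(E)$ has class $\iota$, and $t(E)$ is given by \eqref{eq:phase}.
\end{corollary}
\begin{proof}
Expand $[X]=\{X\}_{b(X)}$ and $[Y]=\{Y\}_{b(Y)}$ by \eqref{eq:fourier}, multiply using \eqref{eq:ww}, and take the coefficient of $[Z]$. The sum over $[\mathbf M]$ with weight $1/a_{\mathbf M}$ is the sum over all $\phi_M$ with weight $1/a_M$. The coefficient of $\{Z\}$ in $w_{(M,\phi_M)}$ is $|\Ext^2(\sigma M,M)|^{-1}\sum_\delta\psi(-\phi_M(\delta))$, where $\delta$ runs over the $\Aut(M)$-orbit of $\delta_Z$. After summation over $\phi_M$ and $E$, each of the $a_M/|\Aut(M,\delta_Z)|$ points of this orbit gives the same contribution.
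\end{proof}

\end{document}
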